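\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\ind}{ind}
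\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Betti numbers of derived equivalent fourfolds]{Betti numbers of derived equivalent fourfolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we prove that derived equivalent smooth projective fourfolds over a field of positive characteristic have the same Betti numbers. This is predicted by Orlov's conjecture on motives, and was known up to dimension three. More generally, we prove that the second moment of the Betti numbers is a derived invariant in every dimension. The proof uses the cyclotomic Frobenius twice: to establish a noncommutative version of the Libgober--Wood identity, and to recover the Chern number $c_1c_{n-1}$ from the Serre functor. As an application, we show that the zeta function is a derived invariant of complete intersections of any dimension, of fourfolds with $b_2=1$, and of fourfolds whose primitive middle cohomology has no triple Frobenius eigenvalue.
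\end{abstract}

\maketitle

\section{Statement of results}\label{sec:intro}

Let $k$ be a field of characteristic $p>0$. By a {\em variety} we mean a smooth, projective and geometrically connected $k$-scheme. Given a variety $X$ of dimension $n$, let $b_w(X):=\dim H^w_{\text{\'et}}(X_{\overline k},\bbQ_\ell)$, with $\ell\neq p$, be its Betti numbers, and let $b_\even(X)$ and $b_\odd(X)$ be their sums over the even and over the odd degrees. Two varieties $X$ and $Y$ are {\em derived equivalent} if there is a $k$-linear exact equivalence between their bounded derived categories of coherent sheaves.

Orlov \cite{Orlov2} conjectured that derived equivalent varieties $X$ and $Y$ have isomorphic rational Chow motives. In particular, the following should hold:

\smallskip

{\it Conjecture $\mathrm{B}(X,Y)$: We have $b_w(X)=b_w(Y)$ for every $w$.}

\smallskip

{\it Conjecture $\mathrm{Z}(X,Y)$: If $k$ is finite, then $X$ and $Y$ have the same zeta function.}

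\smallskip

Honigs proved the second conjecture for abelian varieties and in dimension $\leq 3$; see \cite{Honigs1,Honigs2}. The first one is also known in dimension $\leq 3$; see Antieau--Bragg \cite{AB}. These results rest on the invariance of the even cohomology, of the odd cohomology, and of the isogeny class of the Picard variety. In dimension four this determines only the sum $2b_2+b_4$. Over $\mathbb C$, the two terms were recently separated by means of the signature and the Hodge--Riemann relations \cite{Antieau,Abuaf2}. That argument is not available for $\ell$-adic or crystalline cohomology. Moreover, Hodge numbers are {\em not} derived invariants in characteristic $p$, already for threefolds \cite{AdB}.

Our main result settles the first conjecture in dimension four:

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be derived equivalent fourfolds over a field of positive characteristic. Then the conjecture $\mathrm{B}(X,Y)$ holds.
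\end{theorem}

There is no restriction on $p$, and no assumption on liftability, on torsion in cohomology, or on the degeneration of spectral sequences.

\subsection*{Second moment of the Betti numbers}
Theorem \ref{thm:main} follows from a result valid in all dimensions. Given a variety $X$ of dimension $n$, put
$$\mu(X):=\sum_{w=0}^{2n}(-1)^w(w-n)^2\,b_w(X)\,.$$

\begin{theorem}\label{thm:moment}
If $X$ and $Y$ are derived equivalent varieties, then $\mu(X)=\mu(Y)$.
\end{theorem}

\begin{corollary}\label{cor:five}
The integer $2b_2-b_3$ is a derived invariant of fivefolds. The conjecture $\mathrm{B}(X,Y)$ holds for derived equivalent fivefolds with $b_3(X)=b_3(Y)$, for example when $X$ has no odd cohomology.
\end{corollary}

We obtain Theorem \ref{thm:moment} by combining the two results below.

\subsection*{Noncommutative Libgober--Wood identity}
Libgober and Wood \cite{LW} expressed the second moment of the numbers $(-1)^j\chi(X,\Omega^j_X)$ in terms of the Chern numbers $c_n$ and $c_1c_{n-1}$. In characteristic $p$ the Hodge numbers do not determine the Betti numbers, so their identity does not by itself control $\mu(X)$. We measure the difference by an invariant of the dg category $\perf(X)$ of perfect complexes.

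Let $k=\bbF_q$. For a finite abelian $p$-group $G$, put $\len G:=\log_q\#G$. For a map $f$ of finitely generated $\bbZ_p$-modules with finite kernel and cokernel, put $\ind(f):=\len\mathrm{coker}(f)-\len\ker(f)$. The canonical map from topological negative cyclic homology to topological periodic cyclic homology is such a map in each degree, and it is bijective in low degrees. We can therefore define
$$S_N(X):=\sum_{m\leq 2N}(-1)^m\ind\big(\can\colon TC^-_m(X)\to TP_m(X)\big)\,.$$
These numbers depend only on $\perf(X)$.

\begin{theorem}\label{thm:LW}
Let $X$ be a variety of dimension $n\geq1$ over $\bbF_q$. For $N\gg0$ we have
$$8\,S_N(X)=4N(N+1)\,b_\even(X)-(4N^2-1)\,b_\odd(X)+\frac{n\,c_n+2\,c_1c_{n-1}}{3}-\mu(X)\,.$$
\end{theorem}

\subsection*{The Chern number $c_1c_{n-1}$}
It remains to control the Chern number appearing in Theorem \ref{thm:LW}.

\begin{theorem}\label{thm:Chern}
Let $X$ and $Y$ be varieties of dimension $n\geq 1$, let $\cK$ be the Fourier--Mukai kernel of a derived equivalence between them, and let $L$ and $M$ be line bundles on $X$ and $Y$ such that $\cK\otimes \mathrm{pr}_X^\ast L\simeq \cK\otimes\mathrm{pr}_Y^\ast M$. Then
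$$c_{n-1}(X)\cdot c_1(L)=c_{n-1}(Y)\cdot c_1(M)\,.$$
In particular, $c_1c_{n-1}$ is a derived invariant.
\end{theorem}

The idea is as follows. The Cartier isomorphism relates the sheaves $\Omega^i_X\otimes L$ to the de Rham complex of $L^p$. Its noncommutative version glues two spectra attached to the pair $(\perf(X),-\otimes L)$ along a common $2$-periodic spectrum. A regularized Euler characteristic of this gluing turns out to be $c_n-(p-1)\,c_{n-1}\cdot c_1(L)$.

\begin{remark}[Additive invariants do not suffice]
The blow-up of $\bbP^4$ in four rational points and the blow-up of $\bbP^4$ along three disjoint lines both carry full exceptional collections of length $17$. Hence they have the same additive invariants, including $S_N$. Their second Betti numbers are $5$ and $4$. Thus a proof of Theorem \ref{thm:main} needs a non-additive ingredient. Here it is the Serre functor, which enters through Theorem \ref{thm:Chern}.
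\end{remark}

\begin{remark}[Related work]
Antieau and Bragg \cite{AB} introduced topological Hochschild homology into the study of Fourier--Mukai partners. Theorem \ref{thm:LW} is close in spirit to Crew's formula \cite{Crew}, which they use in dimension $\leq 3$, and the Euler characteristic \eqref{eq:Milne} in its proof is Milne's correcting factor \cite{Milne}. The complex fourfold theorem reported in \cite{Antieau} builds on Abuaf's work \cite{Abuaf1}. The idea of separating cohomological degrees with the Libgober--Wood identity appears in \cite{Abuaf2}, for complex fivefolds with trivial canonical bundle. The noncommutative Cartier isomorphism is due to Kaledin \cite{Kaledin}; we use its description by the cyclotomic Frobenius, as in \cite{Mathew,BMS}. The passage from weight $1$ to weight $p$ is also used, for a different purpose, by Brav, Gao and Wang \cite{BGW}.
\end{remark}

\section{Applications to zeta functions}\label{sec:applications}

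Let $k=\bbF_q$. The conjecture $\mathrm{Z}(X,Y)$ for arbitrary fourfolds remains open: Theorem \ref{thm:main} gives the degree of each factor of the zeta function, but not its roots. In the following cases the degrees are enough.

\subsection*{Complete intersections}
\begin{theorem}\label{thm:CI}
Let $X$ be a variety of dimension $n$ with $b_w(X)=b_w(\bbP^n)$ for all $w\neq n$, for example a complete intersection in projective space. Then $\mathrm{B}(X,Y)$ and $\mathrm{Z}(X,Y)$ hold for every variety $Y$ derived equivalent to $X$.
\end{theorem}

If $\omega_X$ or $\omega_X^{-1}$ is ample, then $Y\simeq X$ by Bondal--Orlov \cite{BO}. So, among complete intersections, the new cases are those of Calabi--Yau type and dimension $\geq4$.

\subsection*{Fourfolds}
Given a fourfold $X$ with an ample line bundle, let $P^w(X)$ be the primitive part of $H^w_{\text{\'et}}(X_{\overline k},\bbQ_\ell)$.

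\begin{theorem}\label{thm:zeta}
Let $X$ and $Y$ be derived equivalent fourfolds. The conjecture $\mathrm{Z}(X,Y)$ holds unless there exist $\lambda\neq\lambda'$ such that $q\lambda$ is a Frobenius eigenvalue on $P^2(X)$ and $q^2\lambda'$ is a Frobenius eigenvalue of multiplicity $\geq3$ on $P^4(X)$. In particular, it holds in each of the following cases:
\begin{itemize}
\item[(i)] $b_2(X)=1$;
\item[(ii)] all the Frobenius eigenvalues on $P^4(X)$ have multiplicity $\leq2$.
\end{itemize}
\end{theorem}

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Derived equivalences}\label{sub:derived}
By Orlov \cite{Orlov1}, a derived equivalence between $X$ and $Y$ is the Fourier--Mukai functor of a kernel $\cK\in\perf(X\times Y)$, which is unique up to isomorphism. It therefore lifts to an equivalence $\Phi\colon\cD(X)\to\cD(Y)$ between the $k$-linear $\infty$-categories of quasi-coherent complexes, and to $\perf(X)\simeq\perf(Y)$. Since equivalences commute with Serre functors, we have $\dim X=\dim Y$ and $\cK\otimes\mathrm{pr}_X^\ast\omega_X\simeq\cK\otimes\mathrm{pr}_Y^\ast\omega_Y$; see \cite[Chapters 4--5]{Huybrechts}. The abelian varieties $\mathrm{Pic}^0(X)_{\mathrm{red}}$ and $\mathrm{Pic}^0(Y)_{\mathrm{red}}$ are isogenous over $k$. This is the theorem of Popa--Schnell \cite{PS}, extended to arbitrary fields in \cite[Thm.~A.1]{Honigs2}. In particular, $b_1(X)=b_1(Y)$.

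The varieties, the kernel $\cK$, the inverse kernel, any finite set of line bundles, and the isomorphisms relating them all spread out over a finitely generated $\bbF_p$-subalgebra of $k$. Betti numbers and intersection numbers are constant in connected smooth projective families. By specializing to a closed point, we reduce all the statements of \S\ref{sec:intro} to the case of a finite field. {\em From now on, $k=\bbF_q$ and $n\geq1$.}

\subsection{Riemann--Roch}
Given a line bundle $L$ on $X$, put
$$h_j:=(-1)^j\chi(\Omega^j_X)\,,\qquad \nu(L):=\sum_j(-1)^j\,j\,\chi(\Omega_X^j\otimes L)\,.$$
Serre duality gives $h_j=h_{n-j}$. Recall also that $c_n=b_\even-b_\odd$.

\begin{lemma}\label{lem:RR}
We have $\sum_j(-1)^j\chi(\Omega^j_X\otimes L)=c_n$, as well as
$$\nu(L)=\frac n2\,c_n-c_{n-1}\cdot c_1(L)\,,\qquad \sum_jh_j\Big(j-\frac n2\Big)^2=\frac{n\,c_n+2\,c_1c_{n-1}}{12}\,.$$
\end{lemma}

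\begin{proof}
This is the computation of \cite{LW}, which is valid over any field. If $x_1,\ldots,x_n$ are the Chern roots of $T_X$, then Hirzebruch--Riemann--Roch gives
$$G(z):=\sum_j(-z)^j\chi(\Omega_X^j\otimes L)=\int_Xe^{c_1(L)}\prod_{a=1}^n\Big(x_a+(1-z)\frac{x_a}{e^{x_a}-1}\Big)\,.$$
Since $x/(e^x-1)=1-x/2+x^2/12+\cdots$, we obtain the stated values of $G(1)$ and $G'(1)$. For $L=\cO_X$ we obtain $\frac12G''(1)=\frac14\binom n2c_n+\frac1{12}(c_1c_{n-1}-nc_n)$, and the last formula follows.
\end{proof}

\subsection{Topological Hochschild homology}\label{sub:THH}
We write $THH$ for topological Hochschild homology and $HH=THH\otimes_{THH(k)}k$ for Hochschild homology over $k$. Put $TC^-=THH^{hS^1}$, $TP=THH^{tS^1}$, $HC^-=HH^{hS^1}$ and $HP=HH^{tS^1}$. The cyclotomic Frobenius $\varphi\colon THH\to THH^{tC_p}$ induces a map $\varphi\colon TC^-\to TP$; see \cite{NS}. On separated $k$-schemes $Z$ of finite type, these theories satisfy Zariski descent and depend only on $\perf(Z)$; see \cite{BM}. Moreover, $THH$ and $HH$ satisfy the K\"unneth formula over $THH(k)$ and $k$, respectively. We have $HC^-_\ast(k)=k[v]$ and $HP_\ast(k)=k[v^{\pm1}]$, with $v$ of degree $-2$. We will use the following facts, in which $R$ is a smooth $k$-algebra.

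\begin{itemize}
\item[(T1)] There are natural isomorphisms of graded rings $THH_\ast(R)\simeq\Omega^\ast_R[\sigma]$, with $\sigma$ of degree $2$, and $HH_\ast(R)\simeq\Omega_R^\ast$. Connes' operator on $HH_\ast(R)$ is the de Rham differential. See \cite{Hess1} and \cite[\S6]{BMS}.
\item[(T2)] The map $\varphi\colon THH(R)\to THH(R)^{tC_p}$ is bijective on $\pi_s$ for $s\geq\dim R$; see \cite{Hess2} and \cite[Cor.~8.18]{BMS}.
\item[(T3)] For a bounded below $THH(k)$-module $Q$ with $S^1$-action, there are natural equivalences $Q^{tC_p}\simeq Q^{tS^1}/p\simeq(Q\otimes_{THH(k)}k)^{tS^1}$. The first is \cite[Lem.~IV.4.12]{NS}. The second holds because $k=THH(k)/\sigma$, and $\sigma$ lifts to a class of $TC^-_2(k)$ which becomes $p$ times a unit in $TP_\ast(k)$; see \cite[\S6]{BMS}. In particular, $THH(R)^{tC_p}\simeq HP(R)$ as $TP(R)$-modules.
\item[(T4)] A $\bbZ$-grading of $R$ induces an $S^1$-equivariant decomposition into {\em weights} $THH(R)=\bigoplus_mTHH(R)_m$, and similarly for $HH$. The map $\varphi$ sends $THH(R)_m$ to $(THH(R)_{pm})^{tC_p}$; see \cite[Appendix A]{AMMN}.
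\item[(T5)] The cyclotomic trace gives a natural map of $E_\infty$-monoids $\tr$ from the Picard groupoid of $Z$ to the multiplicative monoid $\Omega^\infty TC(Z)$; see \cite{BGT}. A unit $t$ thus defines a class $\{t\}\in TC_1(Z)$, whose image in $THH_1(Z)$ is $\dlog t$. As for every class coming from $TC$, its image in $TC^-_1(Z)$ has the same image under $\can$ and under $\varphi$.
\end{itemize}

\begin{lemma}\label{lem:HC}
The group $HC^-_s(R)$ has a natural finite filtration whose graded pieces are the group $Z^s(\Omega_R^\bullet)$ of closed forms and the groups $H^{s+2j}(\Omega_R^\bullet)$, $j\geq1$.
\end{lemma}

\begin{proof}
The homotopy fixed point spectral sequence is multiplicative, with $E_2=\Omega_R^\ast[v]$ and $d_2=v\cdot d$. The groups in the statement form its $E_3$-page. By the Cartier isomorphism, this page is generated as a ring by $v$ and by the forms $f^p$, $df$ and $f^{p-1}df$, with $f\in R$. These classes are pulled back from $k[x]$, where there is no room for further differentials. Hence $E_3=E_\infty$.
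\end{proof}

\subsection{Crystalline cohomology}\label{sub:crystalline}
Let $X$ be a variety of dimension $n$. Its de Rham--Witt complex $W\Omega^\bullet$ computes $H^\ast_\crys(X)$ and carries the crystalline Frobenius $\phi$. The Nygaard filtration is given by $\cN^{\geq i}=W\Omega^\bullet$ for $i\leq0$ and otherwise by
$$\cN^{\geq i}=\big(p^{i-1}VW\cO\to\cdots\to VW\Omega^{i-1}\to W\Omega^i\to W\Omega^{i+1}\to\cdots\big)\,.$$
The divided Frobenius $\phi_i=p^{-i}\phi\colon\cN^{\geq i}\to W\Omega^\bullet$ is an isomorphism for $i>n$, because $FV=p$. We will use the following facts.

\begin{itemize}
\item[(C1)] For $i\geq0$ we have $\cN^{\geq i}/\cN^{\geq i+1}\simeq\tau^{\leq i}\Omega_X^\bullet$; see \cite[Lem.~8.2]{BMS}.
\item[(C2)] The spectra $TC^-(X)$ and $TP(X)$ carry natural complete and exhaustive filtrations with graded pieces $R\Gamma(X,\cN^{\geq i})[2i]$ and $R\Gamma(X,W\Omega^\bullet)[2i]$, $i\in\bbZ$. The maps $\can$ and $\varphi$ are filtered, and induce the inclusion and $\phi_i$, respectively. See \cite[Thms.~1.10 and 1.12, and \S8]{BMS}.
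\item[(C3)] The resulting spectral sequences degenerate after inverting $p$. This is due to Scholze; see \cite{Elmanto} and \cite[\S3]{AB}. Indeed, $\varphi\circ\can^{-1}$ acts on the $i$-th graded piece of $TP(X)[1/p]$ by $p^{-i}\phi$, while the absolute Frobenius of $X$ acts by $\phi$. Their ratio is $p^{i}$ and commutes with the differentials.
\item[(C4)] The $q$-power Frobenius has the same characteristic polynomial on the space $H^w_\crys(X)[1/p]$ as on $\ell$-adic cohomology. This polynomial has integer coefficients and its roots have absolute value $q^{w/2}$; see \cite{Deligne1,KM}.
\end{itemize}

Let $\Lambda_\even(X)$ and $\Lambda_\odd(X)$ be the multisets of numbers $q^{-\lfloor w/2\rfloor}\alpha$, where $\alpha$ runs through the Frobenius eigenvalues in all the even, respectively odd, degrees $w$. They encode the even and odd zeta functions of $\perf(X)$ studied by Tabuada \cite{Tabuada}, following Kontsevich. By (C2)--(C3), they are the eigenvalues of $(\varphi\circ\can^{-1})^{\log_pq}$ on $TP_0(X)[1/p]$ and on $TP_{-1}(X)[1/p]$. Hence $\Lambda_\even$ and $\Lambda_\odd$, and with them $b_\even$, $b_\odd$ and $c_n$, are derived invariants; see also \cite{Honigs1}.

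\section{Proof of Theorem \ref{thm:LW}}\label{sec:LW}

The index is additive for compositions and for maps of short exact sequences. The index of a map $G\to G'$ of finite groups is $\len G'-\len G$.

By (C1) and the Cartier isomorphism, the cohomology of $X$ with coefficients in $W\Omega^\bullet/\cN^{\geq i}$ is finite. Hence we can define
$$a(i,w):=\ind\big(H^w(X,\cN^{\geq i})\to H^w_\crys(X)\big)\,.$$
This number vanishes for $i\leq0$, and both groups vanish unless $0\leq w\leq2n$. In particular, (C2) shows that the sum defining $S_N(X)$ makes sense.

\begin{lemma}\label{lem:indices}
For every $i$ we have
\begin{equation}\label{eq:Milne}
\sum_w(-1)^wa(i,w)=\sum_{j\leq i}(i-j)\,h_j\,.
\end{equation}
For $i>n$ we have $a(i,w)=(i-\frac w2)\,b_w$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:Milne} is the alternating sum of the lengths of the groups $H^w(X,W\Omega^\bullet/\cN^{\geq i})$. By (C1) and the Cartier isomorphism, the quotient $\cN^{\geq i'}/\cN^{\geq i'+1}$ contributes $\sum_{j\leq i'}h_j$ to it. Summing over $0\leq i'<i$ gives \eqref{eq:Milne}.

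By (C4), the determinant of the $q$-power Frobenius in degree $w$ is $\pm q^{wb_w/2}$. Hence $\phi$ has index $wb_w/2$ on $H_\crys^w(X)$. The restriction of $\phi$ to $\cN^{\geq i}$ is $p^i\phi_i$, and $\phi_i$ is bijective for $i>n$. Taking indices, we obtain $wb_w/2+a(i,w)=i\,b_w$.
\end{proof}

The spectral sequences of (C2) may have non-zero differentials. The next result shows that they do not affect $S_N(X)$.

\begin{proposition}\label{prop:boundary}
For $N\gg0$ we have $S_N(X)=\sum_{2i-w\leq2N}(-1)^wa(i,w)$.
\end{proposition}

\begin{proof}
Let $E_r$ and $E'_r$ be the spectral sequences for $TC^-(X)$ and $TP(X)$. The terms $E_1^{i,w}=H^w(X,\cN^{\geq i})$ and $E_1^{\prime\, i,w}=H^w_\crys(X)$ have total degree $m=2i-w$. The differential $d_r$ raises $(i,w)$ by $(r,2r+1)$, so it vanishes for $r\geq n$. There are finitely many non-zero terms in each total degree, so the spectral sequences converge, with finite filtrations on the abutments.

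Let $a_m^{(r)}$ be the index of $\can\colon E_r\to E_r'$ in total degree $m$. Let $I_m\subseteq E_r$ and $I'_m\subseteq E'_r$ be the images of $d_r$ in total degree $m$. These groups are finite by (C3), and they vanish or are identified by $\can$ when $m\ll0$. By additivity,
$$a_m^{(r)}=a_m^{(r+1)}+(\len I'_m-\len I_m)+(\len I'_{m-1}-\len I_{m-1})\,.$$
Consequently,
$$\sum_{m\leq2N}(-1)^ma_m^{(r)}=\sum_{m\leq2N}(-1)^ma_m^{(r+1)}+\len I'_{2N}-\len I_{2N}\,.$$
Now use the other map $\varphi\colon E_r\to E'_r$. In total degrees $m>2n$, only terms with $i>n$ occur. Hence $\varphi$ is bijective on $E_1$ in these degrees, and therefore on all pages in sufficiently large degrees. It follows that $\len I_{2N}=\len I'_{2N}$ for $N\gg0$. Thus $\sum_{m\leq2N}(-1)^ma_m^{(r)}$ is independent of $r$. For $r=1$ it is the sum in the statement, and for $r\gg0$ it is $S_N(X)$.
\end{proof}

Fix an integer $i_0>n$, put $x:=i_0+\frac12$, and let $N\geq i_0$ be large. We split the sum of Proposition \ref{prop:boundary} in two. By \eqref{eq:Milne}, the terms with $i\leq i_0$ contribute
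$$\sum_jh_j\,\frac{(i_0-j)(i_0-j+1)}2=\frac12\sum_jh_j\,(x-j)^2-\frac{c_n}8\,.$$
By Lemma \ref{lem:indices}, the remaining terms contribute
\begin{multline*}
\sum_w(-1)^wb_w\sum_{i=i_0+1}^{N+\lfloor w/2\rfloor}\Big(i-\frac w2\Big)\\
=\frac12\Big(N+\frac12\Big)^2b_\even-\frac12N^2\,b_\odd-\frac12\sum_w(-1)^wb_w\Big(x-\frac w2\Big)^2\,.
\end{multline*}
The masses $h_j$ placed at the points $j$, and the masses $(-1)^wb_w$ placed at the points $w/2$, both add up to $c_n$ and are both symmetric about $n/2$. Therefore the total is independent of $x$, and we may replace $x$ by $n/2$. This yields
$$8S_N(X)=(2N+1)^2b_\even-4N^2b_\odd-c_n+4\sum_jh_j\Big(j-\frac n2\Big)^2-\mu(X)\,.$$
Theorem \ref{thm:LW} now follows from Lemma \ref{lem:RR} and from $c_n=b_\even-b_\odd$.

\section{Proof of Theorem \ref{thm:Chern}}\label{sec:Chern}

\subsection{Three sheaves of spectra}
Given a line bundle $L$ on $X$, consider the $\bbG_m$-torsor $\pi\colon U=\Spec_X\bigoplus_{m\in\bbZ}L^m\to X$. Let $u$ be the coordinate of $\bbG_m$ and let $\rho\colon U\times\bbG_m\to U$ be the action, so that $\rho^\ast(f)=fu^m$ for a local section $f$ of $L^m$. For an open subset $V\subseteq X$, put $U_V:=\pi^{-1}(V)$. By (T4) and descent, $THH(U_V)$ and $HH(U_V)$ decompose into weights. Consider the following Zariski sheaves of spectra on $X$:
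$$\cA(V):=THH(U_V)_1\,,\quad\cB(V):=(HH(U_V)_p)^{hS^1}\,,\quad\cP(V):=(HH(U_V)_p)^{tS^1}\,.$$
By (T3) and (T4), we have maps of sheaves
\begin{equation}\label{eq:gluing}
\cA\stackrel{\varphi}{\longrightarrow}\cP\stackrel{\can}{\longleftarrow}\cB\,.
\end{equation}
We write $\pi_s\cF$ for the homotopy sheaves of a sheaf $\cF$. By (T2) and (T4), $\varphi$ is an isomorphism on $\pi_s$ for $s>n$. The map $\can$ is an isomorphism on $\pi_s$ for $s\leq0$, because its fiber is the suspension of a connective spectrum of homotopy orbits. Moreover, $\pi_s\cA=0$ for $s<0$ and $\pi_s\cB=0$ for $s>n+1$. Multiplication by $v$ makes $\cP$ a $2$-periodic sheaf.

\begin{lemma}\label{lem:Morita}
Let $(X,L)$ and $(Y,M)$ be as in Theorem \ref{thm:Chern}. Then the groups $\pi_\ast\cA(X)$ and $\pi_\ast\cB(X)$ are isomorphic to the corresponding groups for $(Y,M)$.
\end{lemma}

\begin{proof}
Since $L$ is a line bundle, $\bigoplus_{m\geq0}L^m$ is the free associative algebra on $L$ in $\cD(X)$. Its modules are the pairs $(E,\alpha)$ with $\alpha\colon E\otimes L\to E$. Hence $\cD(U)$ is the $k$-linear $\infty$-category of such pairs with $\alpha$ invertible. In these terms, the functor $\rho^\ast\colon\cD(U)\to\cD(U)\otimes_k\cD(\bbG_m)$ sends $(E,\alpha)$ to $(E[u^{\pm1}],u^{-1}\alpha)$. The hypothesis gives a natural equivalence $\Phi(-\otimes L)\simeq\Phi(-)\otimes M$. Therefore $\Phi$ induces an equivalence between the categories of perfect complexes on the two torsors, and this equivalence commutes with $\rho^\ast$.

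The projector of $THH(U)$ onto weight $m$ is the composition of
$$\rho^\ast\colon THH(U)\longrightarrow THH(U)\otimes_{THH(k)}THH(\bbG_m)$$
with the projection of the second factor onto weight $m$ and with the restriction to $1\in\bbG_m$. The equivalence thus commutes with these projectors, up to $S^1$-equivariant homotopy, and the same holds for $HH$. The groups in the statement are the images of the projectors on $THH_\ast(U)$ and $HC^-_\ast(U)$.
\end{proof}

\subsection{Removing the fiber direction}
The fiber $\bbG_m$ of $\pi$ doubles all the homotopy sheaves, which makes their total Euler characteristics cancel. We now undo this doubling. It suffices to prove Theorem \ref{thm:Chern} for a common positive power of $L$ and $M$, so we may use the following lemma for both of them.

\begin{lemma}\label{lem:theta}
Let $L_0$ be a line bundle on $X$. For $a\gg0$, put $L_1:=L_0^{p^a}$ and $L:=L_1^p$. Then there are classes $\theta\in THH_1(U)$ and $\theta\in HC^-_1(U)$ of weight $0$ with the following property: if $t$ is the $p$-th power of a trivialization $t_1$ of $L_1$ over an open subset $V$, then $\theta$ restricts to $\{t\}$ on $U_V$.
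\end{lemma}

\begin{proof}
Let $T$ be $THH$ or $HC^-$. The element $\tr(L_0)-1$ of $\pi_0T(X)$ vanishes on the members of a finite open cover, so it is nilpotent by Mayer--Vietoris. Since $p=0$ in $\pi_0T(X)$, we have $\tr(L_1)=1$ for $a\gg0$. Choose a path $\gamma$ from $1$ to $\tr(L_1)$ in $\Omega^\infty T(X)$. Its $p$-th power $\gamma^p$ is a path from $1$ to $\tr(L)$. Let $\theta$ be the loop in $\Omega^\infty T(U)$ given by $\pi^\ast\gamma^p$ followed by the trace of the tautological isomorphism $\tau\colon\pi^\ast L\to\cO_U$.

Over $V$, the path $\gamma$ is a loop $\eta$ followed by $\tr(t_1)$. Hence $\gamma^p$ is the loop $p\eta$ followed by $\tr(t)$. As $\tau\circ\pi^\ast t$ is multiplication by the unit $t$, the class $\theta$ restricts to $p\eta+\{t\}=\{t\}$. The class $\{t\}$ has weight $0$, since it is pulled back from $\pi_1T(\bbG_m)\simeq\Omega^1_{k[t^{\pm1}]}$, where it equals $\dlog t$. So we may replace $\theta$ by its component of weight $0$.
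\end{proof}

From now on, $L$ is as in Lemma \ref{lem:theta}. Let $\cF$ be one of $\cA,\cB,\cP$. Multiplication by $\theta$ is an operator of degree $1$ on $\cF$. The map $\can$ commutes with it. The map $\varphi$ commutes with it on homotopy sheaves, by (T3) and (T5), because $\theta$ is locally equal to $\{t\}$. Put
$$\overline\cF_s:=\pi_s\cF/\theta\,\pi_{s-1}\cF\,.$$

\begin{lemma}\label{lem:projector}
Multiplication by $\theta$ induces an isomorphism $\overline\cF_s\simeq\theta\,\pi_s\cF$. Moreover, there is an endomorphism $e$ of the sheaf of spectra $\cF$ which induces on each $\pi_s\cF$ a projector with image $\theta\,\pi_{s-1}\cF$.
\end{lemma}

\begin{proof}
By (T1), $THH(\bbG_m)_1$ is the free $THH(k)$-module on $u$ and $\{u\}u$. The complex $HH(\bbG_m)_p$ has homology spanned by $u^p$ and $\{u\}u^p$. Since $d(u^p)=0$, the class $u^p$ lifts uniquely to $\pi_0(HH(\bbG_m)_p)^{hS^1}$. This lift and its product with $\{u\}$ give an $S^1$-equivariant equivalence $k\oplus k[1]\simeq HH(\bbG_m)_p$, where the action on the source is trivial. Write $g(u)$ for $u$ in the case of $\cA$, and for the lift of $u^p$ in the cases of $\cB$ and $\cP$.

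Let $V=\Spec R$ and $t$ be as in Lemma \ref{lem:theta}, so that $U_V=\Spec R[t^{\pm1}]$. By the K\"unneth formula, $\pi_\ast\cF(V)$ is free on $g(t)$ and $\theta g(t)$ over the ring $THH_\ast(R)$, $HC^-_\ast(R)$ or $HP_\ast(R)$, respectively. Also $\theta^2=0$, by (T1) and because $HC^-_2(\bbG_m)=0$. This proves the first claim.

The action $\rho$ and the above splittings give a map of sheaves $\rho^\ast\colon\cF\to\cF\oplus\cF[1]$, whose components are the coefficients of $g(u)$ and of $\{u\}g(u)$. Let $\iota$ be the second component. Locally, $\rho^\ast$ is linear over the ring just mentioned, and
$$\rho^\ast(\theta g(t))=(\theta+\{u\})\,g(t)\,g(u)\,.$$
This equality can be checked in $\pi_1$ for $\bbG_m\times\bbG_m$, where it is an equality of $1$-forms. It follows that $\iota(y\,\theta g(t))=\pm y\,g(t)$ for homogeneous $y$, with a sign depending only on the degree. Thus $\theta\iota$ maps $\pi_s\cF$ into $\theta\,\pi_{s-1}\cF$ and acts on this subsheaf by a sign. Take $e:=(\theta\iota)^2$.
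\end{proof}

\subsection{Euler characteristics of the homotopy sheaves}
Let $C^\bullet$ be the de Rham complex $\Omega_X^\bullet\otimes L^p$ for the canonical connection, for which the $p$-th powers of local sections of $L$ are horizontal. The Cartier isomorphism identifies its $i$-th cohomology sheaf with $\Omega^i_X\otimes L$. Let $Z^i\subseteq C^i$ be the sheaf of closed forms, which is coherent via Frobenius. Put
$$\alpha_i:=\chi(\Omega_X^i\otimes L)\,,\qquad z_i:=\chi(Z^i)\,.$$
These numbers vanish unless $0\leq i\leq n$.

\begin{lemma}\label{lem:local}
The sheaves $\overline\cA_s$, $\overline\cB_s$ and $\overline\cP_s$ have finite cohomology. Defining $\chi$ by means of $\len$, we have for $N>n$
$$\sum_{s\leq2N}(-1)^s\chi(\overline\cA_s)+\sum_{s>-2N}(-1)^s\chi(\overline\cB_s)=(2N+1)\,c_n-(p-1)\,c_{n-1}\cdot c_1(L)\,.$$
\end{lemma}

\begin{proof}
The forms $\dlog t$, with $t$ as in Lemma \ref{lem:theta}, glue to a closed form on $U$. Hence the weight $1$ part of $\pi_\ast\Omega^i_U$ is $(\Omega_X^i\oplus\Omega^{i-1}_X)\otimes L$, and the weight $p$ part of $\pi_\ast\Omega_U^\bullet$ is $C^\bullet\oplus C^\bullet[-1]$. By (T1) and Lemma \ref{lem:HC}, the sheaves $\pi_s\cA$ and $\pi_s\cB$ have finite cohomology, with Euler characteristics $A_s+A_{s-1}$ and $B_s+B_{s-1}$, where
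$$A_s:=\sum_{j\geq0}\alpha_{s-2j}\,,\qquad B_s:=z_s+\sum_{j\geq1}\alpha_{s+2j}\,.$$
By periodicity, $\pi_s\cP$ has finite cohomology as well. Lemma \ref{lem:projector} gives $\pi_s\cF\simeq\overline\cF_s\oplus\overline\cF_{s-1}$. Ascending induction for $\cA$ and descending induction for $\cB$ now show that $\chi(\overline\cA_s)=A_s$ and $\chi(\overline\cB_s)=B_s$.

In the sum to be computed, the term $(-1)^i\alpha_i$ occurs once for each $s\equiv i\pmod 2$ with $-2N<s\leq2N$, that is, $2N$ times. By Lemma \ref{lem:RR}, the sum therefore equals $2Nc_n+\sum_i(-1)^iz_i$.

The quotient $C^i/Z^i$ is the kernel of $Z^{i+1}\to\Omega_X^{i+1}\otimes L$, which is surjective. Hence $\chi(\Omega_X^i\otimes L^p)=z_i+z_{i+1}-\alpha_{i+1}$ for all $i\in\bbZ$. Multiplying by $(-1)^ii$ and summing, we obtain
$$\nu(L^p)=\sum_i(-1)^iz_i+\nu(L)-c_n\,.$$
By Lemma \ref{lem:RR}, $\nu(L^p)-\nu(L)=-(p-1)\,c_{n-1}\cdot c_1(L)$. The claim follows.
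\end{proof}

\subsection{Passage to global sections}
Consider the descent spectral sequence
$$E_2^{j,s}(\cF)=H^j(X,\pi_s\cF)\Longrightarrow\pi_{s-j}\cF(X)\,.$$
It is concentrated in $0\leq j\leq n$, and $d_r$ raises $(j,s)$ by $(r,r-1)$. The endomorphism $e$ of Lemma \ref{lem:projector} is idempotent on $E_2$, hence on every page. So $\overline E(\cF):=(1-e)E(\cF)$ is a direct summand of the spectral sequence, with $\overline E_2^{j,s}(\cF)\simeq H^j(X,\overline\cF_s)$. The map $e\theta\colon\overline E_r^{j,s}(\cF)\to eE_r^{j,s+1}(\cF)$ commutes with the differentials up to sign. It is bijective for $r=2$, hence for all $r$. Putting $\delta_m(\cF):=\sum_{s-j=m}\len\overline E_\infty^{j,s}(\cF)$, we conclude that
\begin{equation}\label{eq:double}
\len\pi_m\cF(X)=\delta_m(\cF)+\delta_{m-1}(\cF)\,.
\end{equation}

\begin{proposition}\label{prop:global}
For $N\gg0$ we have
$$\sum_{m\leq2N}(-1)^m\delta_m(\cA)+\sum_{m>-2N}(-1)^m\delta_m(\cB)=(2N+1)\,c_n-(p-1)\,c_{n-1}\cdot c_1(L)\,.$$
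\end{proposition}

\begin{proof}
Composing the maps \eqref{eq:gluing} with the inclusions and projections of the direct summands, we obtain maps of spectral sequences
$$\overline E(\cA)\longrightarrow\overline E(\cP)\longleftarrow\overline E(\cB)\,.$$
On $E_2$ they are induced by $\overline\cA_s\to\overline\cP_s\leftarrow\overline\cB_s$. So the first map is bijective on $E_2$ for $s\gg0$, and the second one for $s\ll0$. Since $d_r=0$ for $r>n$, the same holds on all pages. In the same way, $v$ induces an automorphism of $\overline E(\cP)$ which lowers $s$ by $2$. Put
$$J_r:=\sum_{s-j\leq2N}(-1)^{s-j}\len\overline E_r^{j,s}(\cA)+\sum_{s-j>-2N}(-1)^{s-j}\len\overline E_r^{j,s}(\cB)\,.$$
We must compute $J_\infty$.

When passing from $J_r$ to $J_{r+1}$, only the differentials which cross the boundary of a range of summation matter. The first sum decreases by the length of the image of $d_r$ from total degree $2N+1$ to total degree $2N$. The second sum increases by the length of the image of $d_r$ from total degree $-2N+1$ to total degree $-2N$. For $N\gg0$, both images can be computed in $\overline E_r(\cP)$, where $v^{2N}$ identifies them. Hence $J_\infty=J_2$.

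Now compare $J_2$ with the sum of Lemma \ref{lem:local}. The first sum in $J_2$ has the additional terms with $2N<s\leq2N+j$. The second sum in $J_2$ lacks the terms with $-2N<s\leq-2N+j$. Again both sets of terms can be computed in $\overline E_2(\cP)$, where $v^{2N}$ identifies them, preserving the signs. So $J_2$ equals the sum of Lemma \ref{lem:local}.
\end{proof}

We can now conclude. We have $\delta_m(\cA)=0$ for $m\ll0$ and $\delta_m(\cB)=0$ for $m\gg0$. Hence, by \eqref{eq:double}, the numbers $\delta_m(\cA)$ and $\delta_m(\cB)$ are determined by the groups $\pi_\ast\cA(X)$ and $\pi_\ast\cB(X)$. By Lemma \ref{lem:Morita}, the left-hand side of Proposition \ref{prop:global} is thus the same for $(X,L)$ and for $(Y,M)$. Since $c_n(X)=c_n(Y)$, we obtain $c_{n-1}(X)\cdot c_1(L)=c_{n-1}(Y)\cdot c_1(M)$. By \S\ref{sub:derived}, this applies to $L=\omega_X$ and $M=\omega_Y$, which proves the last claim of Theorem \ref{thm:Chern}.

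\section{Proof of Theorems \ref{thm:main} and \ref{thm:moment}}

Let $X$ and $Y$ be derived equivalent. The numbers $S_N$ are the same for $X$ and $Y$ by construction. So are $n$, $b_\even$, $b_\odd$ and $c_n$, by \S\ref{sec:preliminaries}, and so is $c_1c_{n-1}$, by Theorem \ref{thm:Chern}. Theorem \ref{thm:LW} hence gives $\mu(X)=\mu(Y)$. This proves Theorem \ref{thm:moment}.

When $n=4$, Poincar\'e duality gives
$$b_\odd=2b_1+2b_3\,,\qquad\mu=2(16-9b_1+4b_2-b_3)\,,\qquad b_\even=2+2b_2+b_4\,.$$
Since $b_1$ is a derived invariant, these equalities show in turn that $b_3$, $b_2$ and $b_4$ are derived invariants. This proves Theorem \ref{thm:main}.

\subsection*{Proof of Corollary \ref{cor:five}}
When $n=5$, we have $\mu-b_\even=48-32b_1+8(2b_2-b_3)$. So $2b_2-b_3$ is a derived invariant. If $b_3(X)=b_3(Y)$, then $b_2(X)=b_2(Y)$, and $b_4$ and $b_5$ are determined by $b_\even$ and $b_\odd$. If $b_\odd(X)=0$, then $b_\odd(Y)=0$, so that $b_3(X)=b_3(Y)=0$.

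\section{Proof of Theorems \ref{thm:CI} and \ref{thm:zeta}}

\subsection*{Proof of Theorem \ref{thm:CI}}
Put $\Delta_w:=b_w(Y)-b_w(X)$. The powers of an ample class on $Y$ are non-zero up to degree $2n$, so $\Delta_w\geq0$ for $w\neq n$. The $\Delta_w$ add up to zero in each parity. Hence $\Delta_w=0$ for $w\not\equiv n\pmod2$. Theorem \ref{thm:moment} then reads $\sum_w(w-n)^2\Delta_w=0$. This forces $\Delta_w=0$ for $w\neq n$, and consequently $\Delta_n=0$.

In each degree $w\neq n$, the cohomology of $X$ and of $Y$ is therefore zero or spanned by a power of an ample class, on which Frobenius acts by $q^{w/2}$. The eigenvalues in degree $n$ are then determined by the derived invariants $\Lambda_\even$ and $\Lambda_\odd$. So $X$ and $Y$ have the same zeta function.

\subsection*{Proof of Theorem \ref{thm:zeta}}
We use the hard Lefschetz theorem \cite{Deligne2}. The eigenvalues in degrees $1$ and $7$ are the same for $X$ and $Y$, since the Picard varieties are isogenous. The rest of $\Lambda_\odd$ consists of two copies of the normalized eigenvalues in degree $3$. Hence the eigenvalues agree in all odd degrees.

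Let $r_\lambda$ be the multiplicity of the eigenvalue $q\lambda$ in degree $2$, and let $s_\lambda$ be the multiplicity of $q^2\lambda$ on $P^4$. The multiplicity of $\lambda$ in $\Lambda_\even$ is $3r_\lambda+s_\lambda$, increased by $2$ when $\lambda=1$. So $3r_\lambda+s_\lambda$ is a derived invariant. If $r_\lambda(X)=r_\lambda(Y)$ for all $\lambda$, then the eigenvalues agree in every degree and $\mathrm{Z}(X,Y)$ holds.

Suppose that this is not the case. By Theorem \ref{thm:main}, $\sum_\lambda r_\lambda(X)=\sum_\lambda r_\lambda(Y)$. So there exist $\lambda\neq\lambda'$ with $r_\lambda(X)>r_\lambda(Y)$ and $r_{\lambda'}(X)<r_{\lambda'}(Y)$. Since $r_1(Y)\geq1$, the first inequality shows that $q\lambda$ occurs on $P^2(X)$. The second one gives
$$s_{\lambda'}(X)=s_{\lambda'}(Y)+3\big(r_{\lambda'}(Y)-r_{\lambda'}(X)\big)\geq3\,.$$
This finishes the proof.

\end{document}
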